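\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\renewcommand{\thesection}{\Roman{section}}
\numberwithin{equation}{section}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}\ }
\newcommand{\fz}{\mathfrak Z}
\newcommand{\fh}{\mathfrak H}
\newcommand{\E}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\lra}[1]{\left\langle #1\right\rangle}

\title{Optimal Twist Positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a Hamiltonian $H$ with a trace-class heat kernel and a unique ground state of energy zero, together with a group of symmetries $U(g)$. We assume that $e^{-tH}$ and $U(g)$ preserve positivity, and we bound the twisted partition function from below in terms of the untwisted one alone. If $\E(t)$ is the mean energy at inverse temperature $t$, then for all $g$ and all $\beta>0$,
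$$
\Tr\left(U(g)^*e^{-\beta H}\right)\ge e^{-F(\beta)},\qquad
F(\beta)=\int_0^\infty\left(\frac2\pi\int_0^\infty\arctan\sqrt{\frac{\E(t)}{\lambda}}\,dt-\beta\right)_{\!+}d\lambda<\infty .
$$
The exponent is optimal: a sequence of quartic oscillators attains it asymptotically, at all temperatures simultaneously. This turns Jaffe's twist positivity theorem into a sharp inequality that makes no reference to the group, the form of the interaction, or a cutoff. It also gives uniform control of twisted Feynman-Kac measures, and it applies to quantum fields without an ultraviolet cutoff.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $H$ be a self-adjoint Hamiltonian on a Hilbert space $\fh$, and let $U(g)$ be a unitary representation of a group $G$ that commutes with $H$. Write
\begin{equation}
\fz_g(\beta)=\Tr_\fh\left(U(g)^*e^{-\beta H}\right),\qquad
\fz(\beta)=\Tr_\fh\left(e^{-\beta H}\right).
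\end{equation}
Following Jaffe \cite{J}, call the triple $\{H,U(g),\fh\}$ {\it twist positive} if $\fz_g(\beta)>0$ for all $g$ and all $\beta>0$. Jaffe proved this property, along with a twisted Feynman-Kac formula, for complex oscillators and for cut-off fields on a torus. His interactions are polynomials bounded from below, and his twists are phases and translations. Grandjean, Jaffe, and Tyson \cite{GJT} treated general symmetries of free fields.

The trace $\fz_g$ is a sum of terms of varying phase, and it can be exponentially smaller than its leading term. For interacting systems the results above determine only its sign, and strict positivity need not survive a limit. Here we ask how much cancellation is possible, given the spectrum of $H$.

Let $\fh=L^2(X,\nu)$, with $(X,\nu)$ a standard $\sigma$-finite measure space. We call the triple {\it bosonic} if it has two properties.
\begin{itemize}
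\item[{\bf B-i}] The operator $e^{-tH}$ is trace class for every $t>0$, and the lowest eigenvalue of $H$ is simple. We always subtract a constant so that this eigenvalue is $0$.
\item[{\bf B-ii}] The operators $e^{-tH}$ and $U(g)$ map nonnegative functions to nonnegative functions.
\end{itemize}
Property B-i is the standing assumption of \cite{J}, and the oscillators and fields studied there satisfy B-ii. The group may be non-abelian, and its action on $X$ may be non-linear.

From the mean energy $\E(t)=-\frac{d}{dt}\log\fz(t)$, form
\begin{equation}\label{Fdef}
b(\lambda)=\frac2\pi\int_0^\infty\arctan\sqrt{\frac{\E(t)}{\lambda}}\;dt,\qquad
F(\beta)=\int_0^\infty\big(b(\lambda)-\beta\big)_+\,d\lambda,
\end{equation}
where $x_+=\max\{x,0\}$. Our main result, Theorem III.1, is that every bosonic triple satisfies
\begin{equation}\label{main}
\fz_g(\beta)\ \ge\ e^{-F(\beta)}\ >\ 0\qquad\hbox{for all $g\in G$ and all $\beta>0$.}
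\end{equation}
Two simpler forms follow. If $\Delta$ is the first nonzero eigenvalue of $H$ and $0<a<\beta$, then
\begin{equation}\label{simple}
-\log\fz_g(\beta)\ \le\ \frac{4}{\pi^2(\beta-a)}\left(\int_a^\infty\sqrt{\E(t)}\,dt\right)^2
\ \le\ \frac{4\log^2\left(4\fz(a)\right)}{\pi^2\Delta\,(\beta-a)} .
\end{equation}
Thus a gap and a bound on one untwisted trace make twist positivity uniform over any family of bosonic triples. Both are needed. Indeed, $N$ independent two-level systems with gap $\Delta$, twisted by flipping each of them, have $\fz_g(\beta)=(1-e^{-\beta\Delta})^N$.

In Theorem IV.1 we show that \eqref{main} is optimal, already among the models of \cite{J}. There are quartic oscillators on $\C^n$, twisted by $z\to-z$, for which $F(\beta)$ grows linearly in $n$ and
\begin{equation}
\lim_{n\to\infty}\frac{-\log\fz_g(\beta)}{F(\beta)}=1\qquad\hbox{for every $\beta>0$.}
\end{equation}
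The constant $4/\pi^2$ in the first inequality of \eqref{simple} is also the best possible. We do not claim that the bound is attained for each prescribed spectrum.

The proof of \eqref{main} occupies \S II--III. We run the heat flow at a variable speed and estimate its relative entropy with respect to the true flow. Running it slowly bounds $\fz$ from below, and running it quickly bounds $\fz_g$ from below. Both estimates involve the same unknown function, the rate of entropy production. An integral transform with a positive kernel carries the first estimate exactly into the second, so the unknown function drops out. In \S V we discuss Feynman-Kac measures and limits, and in \S VI we turn to quantum fields.

Let us relate this to other earlier work. For a single bosonic triple, the bare inequality $\fz_g>0$ can be deduced from Perron-Frobenius theory \cite{S}; the contribution here is the bound and its optimality. Lower bounds for Markov semigroups are known under a modified logarithmic Sobolev inequality \cite{MOS}, which we do not assume. The two forms \eqref{simple} are analogous to the diameter bounds of Bakry and Ledoux \cite{BL} and the distance bounds of Chung, Grigor'yan, and Yau \cite{CGY}. Estimating the mean logarithm of a heat kernel is an idea of Nash \cite{N}, and using the heat flow itself as a transport path is an idea of Otto and Villani \cite{OV}. Lemma III.3 belongs to a family of comparisons between relative entropy and action, see \cite{HPST}, and the logarithmic mean in its proof is familiar from \cite{Ma}. We know of no earlier form of \eqref{main}.

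\section{The Thermodynamic Exponent}

In this section we use only B-i. The mean energy $\E(t)$ is continuous and decreasing, it decays exponentially, and $\log\fz(t)=\int_t^\infty\E$. Hence the thermodynamic entropy at energy $E>0$ is
\begin{equation}\label{Sdef}
S(E)=\inf_{t>0}\big(tE+\log\fz(t)\big)=\int_0^\infty\min\{E,\E(t)\}\,dt .
\end{equation}

\subsection{An Integral Transform}

For a function $\phi(E)$ on $(0,\infty)$, and for $\lambda=y^2$ with $y>0$, define
\begin{equation}
(\PP\phi)(\lambda)=\frac2\pi\int_0^\infty\phi(k^2)\left(\frac{y}{k^2}-\frac{y}{k^2+y^2}\right)dk .
\end{equation}
The kernel is positive. Also $\PP$ commutes with dilations: it maps $\phi(E/v)$ to $(\PP\phi)(\lambda/v)$.

\head{Lemma II.1.} {\it For $v>0$, the transform $\PP$ acts as follows:}
\begin{align}
\min\{E,v\}&\ \longmapsto\ \frac2\pi\int_0^\lambda\arctan\sqrt{v/\mu}\;d\mu,\label{Pa}\\
1-\sqrt{(1-E/v)_+}&\ \longmapsto\ \sqrt{1+\lambda/v}-1,\label{Pb}\\
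-\log|1-E/v|&\ \longmapsto\ \log(1+\lambda/v).\label{Pc}
\end{align}

\head{Proof.} By dilation take $v=1$. The first transform equals $\frac2\pi\left(y^2\arctan(1/y)+y-\arctan y\right)$. This vanishes at $\lambda=0$, and its $\lambda$-derivative is $\frac2\pi\arctan(1/y)$. The other two follow from the classical integrals
\begin{align*}
\int_0^\infty\frac{1-\sqrt{(1-k^2)_+}}{k^2}\,dk&=\frac\pi2,&
\int_0^1\frac{y\sqrt{1-k^2}}{k^2+y^2}\,dk&=\frac\pi2\left(\sqrt{1+y^2}-y\right),\\
\int_0^\infty\frac{\log|1-k^2|}{k^2}\,dk&=0,&
\int_0^\infty\frac{y\log|1-k^2|}{k^2+y^2}\,dk&=\frac\pi2\log(1+y^2).
\end{align*}

\subsection{Properties of the Exponent}

Set $D(a)=\int_a^\infty\sqrt{\E(t)}\,dt$.

\head{Proposition II.2.} {\it Assume {\rm B-i}.
\begin{itemize}
\item[{\rm a.}] The exponent \eqref{Fdef} equals
\begin{equation}\label{Legendre}
F(\beta)=\sup_{\lambda>0}\big((\PP S)(\lambda)-\beta\lambda\big).
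\end{equation}
In particular $F$ is convex, and decreasing the function $\fz$ pointwise does not increase $F$.
\item[{\rm b.}] For $0<a<\beta$,
$$
F(\beta)\le\frac{4D(a)^2}{\pi^2(\beta-a)},\qquad D(a)\le\frac{\log(4\fz(a))}{\sqrt\Delta}.
$$
In particular $F$ is finite and continuous on $(0,\infty)$.
\item[{\rm c.}] Let $H_j$ also satisfy {\rm B-i}, and let $\fz_j(t)\to\fz(t)$ for every $t>0$. Then $D_j(a)\to D(a)$ for $a>0$, and $F_j\to F$ locally uniformly.
\end{itemize}}

\head{Proof.} By \eqref{Sdef}, \eqref{Pa}, and Tonelli's theorem,
\begin{equation}\label{PSb}
(\PP S)(\lambda)=\int_0^\lambda b(\mu)\,d\mu .
\end{equation}
Since $b$ is decreasing, this gives (a).

For (b), bound the arctangent by $\pi/2$ when $t<a$, and by its argument when $t\ge a$. Then $b(\lambda)\le a+2D(a)/(\pi\sqrt\lambda)$, and integration gives the bound on $F$. Next put $p=\log\fz(t)$, so that $dp=-\E\,dt$ and $\E\ge\Delta(1-e^{-p})$. Thus
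$$
\sqrt\Delta\,D(a)\le\int_0^{\log\fz(a)}\frac{dp}{\sqrt{1-e^{-p}}}
=2\operatorname{arccosh}\sqrt{\fz(a)}\le\log(4\fz(a)).
$$

For (c), the functions $\log\fz_j$ are convex and converge to a smooth limit, so $\E_j\to\E$ pointwise. Choose $t_0$ with $\fz(t_0)<3/2$. For all large $j$ we have $\fz_j(t_0)-1\le1/2$, and hence $\fz_j(t)-1\le2^{-t/t_0}$ for $t\ge t_0$. Also $\E_j(t+1)\le\log\fz_j(t)$. Therefore $\sup_j\E_j$ is finite, decreasing, and exponentially decaying. The first estimate in (b) applies to this function, and dominated convergence gives $D_j\to D$, $b_j\to b$, and $F_j\to F$. Convexity makes the last convergence locally uniform.

\section{The Lower Bound}

\head{Theorem III.1.} {\it Let $\{H,U(g),\fh\}$ be bosonic. Then $\fz_g(\beta)\ge e^{-F(\beta)}$ for all $g\in G$ and all $\beta>0$. Consequently \eqref{simple} holds.}

\subsection{The Ground State Representation}

Let $\Omega$ be the normalized ground state. By B-ii, $\lra{|\Omega|,e^{-H}|\Omega|}\ge\lra{\Omega,e^{-H}\Omega}$. So we may take $\Omega\ge0$, and then $U(g)\Omega=\Omega$.

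Let $Y=\{\Omega>0\}$. The space $L^2(Y)$ is the closure of the set of functions dominated by a multiple of $\Omega$. Hence it reduces $e^{-tH}$ and every $U(g)$. The contribution of $L^2(X\setminus Y)$ to $\fz_g(\beta)$ is the Hilbert-Schmidt inner product of the restrictions of $U(g)e^{-\beta H/2}$ and $e^{-\beta H/2}$. Both have nonnegative kernels, so this contribution is nonnegative. Discarding $X\setminus Y$ therefore increases neither $\fz_g$ nor $F$, and we may assume $Y=X$. We may also assume $\dim\fh>1$, since otherwise $\fz_g=1$.

Now apply the unitary map $f\mapsto f/\Omega$ onto $L^2(X,\Omega^2\nu)$, which preserves positivity. For the rest of this section, then, $\nu$ is a probability measure and $\Omega=1$. The kernel $k_t$ of $e^{-tH}$ is symmetric and nonnegative, and
\begin{equation}
\int k_t(x,y)\,d\nu(y)=1,\qquad\iint k_t^2\,d\nu\,d\nu=\fz(2t).
\end{equation}
The theorem reduces to an estimate in which the twist does not appear.

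\head{Proposition III.2.} {\it For every $\beta>0$,}
\begin{equation}\label{logk}
2\iint\log k_{\beta/2}(x,y)\,d\nu(x)\,d\nu(y)\ \ge\ -F(\beta).
\end{equation}

\head{Proof of Theorem III.1.} Write $k=k_{\beta/2}$, and let $U=U(g)$ act on one of its variables. Then $\fz_g(\beta)=\iint k\cdot Uk$. The operator $U$ preserves positivity and $U1=U^*1=1$. Jensen's inequality gives $\log(Uk+\eta)\ge U\log(k+\eta)$ for $\eta>0$. Integrating and letting $\eta\to0$, we obtain $\iint\log Uk\ge\iint\log k$. A second use of Jensen's inequality yields
$$
\log\fz_g(\beta)\ge\iint\log k+\iint\log Uk\ge2\iint\log k\ge-F(\beta).
$$
Finally, \eqref{simple} follows from Proposition II.2.b.

\subsection{Relative Entropy Along the Heat Flow}

We begin the proof of Proposition III.2 with a regularization. Fix $\epsilon>0$ and $0<\eta<1$, and set
\begin{equation}
\rho_t=(1-\eta)\,k_{t+\epsilon}+\eta,\qquad t\ge0 .
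\end{equation}
We regard $\rho_t$ as a vector in $L^2(X\times X)$, with $H$ acting on the second variable. It is a probability density, it is bounded below by $\eta$, and $\dot\rho_t=-H\rho_t$. Moreover
\begin{equation}\label{norm}
\|\rho_t\|^2=1+(1-\eta)^2\big(\fz(2t+2\epsilon)-1\big).
\end{equation}
Hence $\|\rho_t\|>1$, while $\|\rho_t\|^2\le\fz(2t)$ for $t>0$, and $\rho_t\to1$ in $L^2$ as $t\to\infty$.

The curve $\log\rho_t$ is continuously differentiable in $L^2$, with derivative $\dot\rho_t/\rho_t$. Indeed, its difference quotient is that of $\rho_t$ times a function that is bounded by $1/\eta$ and converges in measure to $1/\rho_t$. Define
\begin{equation}
M(t)=\lra{\rho_t,\log\rho_t},\quad
I(t)=\lra{H\rho_t,\log\rho_t},\quad
R(t,s)=\lra{\rho_t,\log\rho_t-\log\rho_s}.
\end{equation}
Then $M$ and $R$ are $C^1$. Since $\lra{\dot\rho_t,1}=0$,
\begin{equation}\label{derivs}
M'=-I,\qquad\partial_tR=-\lra{H\rho_t,\log(\rho_t/\rho_s)},\qquad
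\partial_sR=\lra{H\rho_s,\rho_t/\rho_s}.
\end{equation}

For real $f$ in the domain of $H$ and real $w\in L^2$, the formula $Hf=\lim\delta^{-1}(1-e^{-\delta H})f$ gives
\begin{equation}\label{form}
\lra{Hf,w}=\lim_{\delta\to0}\frac1{2\delta}\iiint\big(f(z,x)-f(z,y)\big)\big(w(z,x)-w(z,y)\big)\,k_\delta(x,y)\,d\nu^3 .
\end{equation}
Because $k_\delta\ge0$, pointwise inequalities between such products of differences pass to the inner products.

As a first use of this, note that $(u-v)\log(u/v)\ge\eta\log^2(u/v)$ for $u,v\ge\eta$. With $w=\log\rho_t$, and with $\bar w$ its average over the second variable, we infer $I(t)\ge\eta\Delta\|w-\bar w\|^2$. If $w=\bar w$, then $\rho_t=1$, contrary to \eqref{norm}. So $I(t)>0$.

By Jensen's inequality $0\le M(t)\le\log\|\rho_t\|^2$, so $M$ decays exponentially. Since $\int_j^{j+1}\sqrt I\le\sqrt{M(j)}$, we conclude that
\begin{equation}\label{MI}
M(t)=\int_t^\infty I,\qquad\int_0^\infty\sqrt I<\infty .
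\end{equation}

\head{Lemma III.3.} {\it For all $t,s\ge0$ and all real $c$,}
\begin{equation}\label{HJ}
c\,\partial_tR(t,s)+\partial_sR(t,s)\le\tfrac14(c-1)^2I(t).
\end{equation}

\head{Proof.} Put
$$
u=\rho_t(z,x),\qquad v=\rho_t(z,y),\qquad\ell=\log\frac uv,\qquad\xi=\log\frac{\rho_s(z,y)}{\rho_s(z,x)} .
$$
By \eqref{derivs} and \eqref{form}, it suffices to show that
\begin{equation}\label{point}
-c(u-v)(\ell+\xi)+u+v-ue^{\xi}-ve^{-\xi}\le\tfrac14(c-1)^2(u-v)\ell .
\end{equation}
This is clear if $u=v$. Otherwise, use the fact that $\cosh\sqrt r$ is convex in $r\ge0$, so that it lies above its tangent at $r=\ell^2/4$. This gives
$$
ue^\xi+ve^{-\xi}=2\sqrt{uv}\,\cosh\left(\xi+\tfrac\ell2\right)\ge u+v+\frac{u-v}{\ell}\,\xi(\xi+\ell).
$$
The left side of \eqref{point} is therefore at most $-\frac{u-v}{\ell}(\xi+\ell)(\xi+c\ell)$. Now $\frac{u-v}\ell>0$, and $-(\xi+\ell)(\xi+c\ell)\le\frac14(c-1)^2\ell^2$. This proves the lemma.

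\head{Corollary III.4. (Change of Speed)} {\it Let $E$ be real. Let $c(t)>0$ be continuous on $[0,\infty)$, with $c^2\ge1-4E/I$, and put $\sigma(t)=\int_0^t dr/c(r)$. Then}
\begin{equation}\label{speed}
R(t,\sigma(t))\le E\,\sigma(t)+\frac12\int_0^t(c-1)\,I\,dr .
\end{equation}

\head{Proof.} We have $R(0,0)=0$, and by \eqref{HJ},
$$
\frac d{dt}R(t,\sigma(t))\le\frac{(c-1)^2I}{4c}=\frac{(1-c^2)I}{4c}+\frac{(c-1)I}2\le\frac Ec+\frac{(c-1)I}2 .
$$

\subsection{Slow Motion}

Taking $E>0$ in the corollary shows that the thermodynamic entropy controls $I$.

\head{Proposition III.5.} {\it For every $E>0$,}
\begin{equation}\label{slow}
\int_0^\infty I\left(1-\sqrt{(1-4E/I)_+}\right)dt\le S(E).
\end{equation}

\head{Proof.} Let $0<\delta<1$ and $c=\max\{\delta,\sqrt{(1-4E/I)_+}\}$. Then $c\le1$, so for any $s>0$ there is a $t$ with $\sigma(t)=s$. Jensen's inequality for the density $\rho_t$ gives
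$$
\log\fz(2s)\ge\log\lra{\rho_t,\rho_s^2/\rho_t}\ge\lra{\rho_t,\log(\rho_s^2/\rho_t)}=M(t)-2R(t,s),
$$
where the brackets denote the integral of the product. Insert \eqref{MI} and \eqref{speed}, to obtain
$$
2sE+\log\fz(2s)\ge\int_t^\infty I+\int_0^t(1-c)I\ge\int_0^\infty(1-c)I .
$$
Take the infimum over $s$, and let $\delta\to0$ by monotone convergence.

\subsection{Fast Motion}

Taking $E<0$ lets the accelerated flow reach equilibrium in a prescribed time.

\head{Proof of Proposition III.2.} Fix $s>0$. For $\lambda>0$ let $c=\sqrt{1+4\lambda/I}$. By \eqref{MI}, the total time
$$
\sigma(\infty)=\int_0^\infty\sqrt{\frac{I}{I+4\lambda}}\;dt
$$
is finite and continuous in $\lambda$, and it tends to $0$ as $\lambda\to\infty$. Since $I>0$, it tends to $\infty$ as $\lambda\to0$. Choose $\lambda$ so that $\sigma(\infty)=s$.

Apply \eqref{speed} with $E=-\lambda$, and let $t\to\infty$. Then $M(t)\to0$, while $\rho_t\to1$ and $\log\rho_{\sigma(t)}\to\log\rho_s$ in $L^2$. Hence
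\begin{equation}\label{fast}
-2\iint\log\rho_s\le\int_0^\infty I\left(\sqrt{1+4\lambda/I}-1\right)dt-2s\lambda .
\end{equation}
Now apply $\PP$ to both sides of \eqref{slow}. By Tonelli's theorem and \eqref{Pb} with $v=I(t)/4$, the left side becomes precisely the integral on the right of \eqref{fast}. Therefore, by \eqref{Legendre},
$$
-2\iint\log\rho_s\le(\PP S)(\lambda)-2s\lambda\le F(2s).
$$

It remains to remove the regularization. Since $\rho_s\le k_{s+\epsilon}+\eta$, monotone convergence as $\eta\to0$ gives $-2\iint\log k_{s+\epsilon}\le F(2s)$. Set $s=\beta/2-\epsilon$, let $\epsilon\to0$, and use the continuity of $F$. This proves \eqref{logk}, and with it Theorem III.1.

\section{The Bound is Optimal}

Define
\begin{equation}
\Lambda(\mu)=\int_0^\infty\log\left(1+\frac{\mu}{x(1+x)}\right)dx,\qquad
F_*(\beta)=\sup_{\mu>0}\big(\Lambda(\mu)-\beta\mu\big).
\end{equation}
Rescaling $x$ by $\sqrt\mu$ shows that $\Lambda(\mu)\le\pi\sqrt\mu$, and that $\Lambda(\mu)/\sqrt\mu\to\pi$ as $\mu\to\infty$. Also $\Lambda'(0+)=\infty$. Hence $F_*$ is finite, continuous, and strictly positive, and
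\begin{equation}\label{hot}
\lim_{\beta\to0}\beta F_*(\beta)=\pi^2/4 .
\end{equation}

For $n\ge2$, put $q=2n-2$ and $r_0=\sqrt q/2$. On $L^2(\C^n)$ consider
\begin{equation}\label{quartic}
H_{n,\omega}=-\sum_{j=1}^n\partial_j\overline\partial_j+\frac{\omega^2}{r_0^2}\left(|z|^2-r_0^2\right)^2-\varepsilon_0,
\qquad(U(g)f)(z)=f(-z),
\end{equation}
where $\varepsilon_0$ is the ground state energy. This triple is bosonic. For any mass $m>0$ it is an allowed Hamiltonian in the sense of \cite[\S V]{J}, with all weights equal to $1$ and twist angle $\pi$.

\head{Theorem IV.1.} {\it
\begin{itemize}
\item[{\rm a.}] There is a sequence $\omega_n$ such that the Hamiltonians $H_{n,\omega_n}$ satisfy, for every $\beta>0$,
\begin{equation}\label{opt}
\lim_{n\to\infty}\frac{-\log\fz_g(\beta)}{2n}=\lim_{n\to\infty}\frac{F(\beta)}{2n}=F_*(\beta).
\end{equation}
\item[{\rm b.}] If $-\log\fz_g(\beta)\le C\,D(a)^2/(\beta-a)$ for all $H_{n,\omega}$ and all $0<a<\beta$, then $C\ge4/\pi^2$.
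\end{itemize}}

We first study the limiting case $\omega=\infty$.

\subsection{The Rigid Rotor}

The rotor Hamiltonian is $-1/q$ times the Laplacian on the unit sphere of $\C^n$. Its eigenvalues and their multiplicities are
\begin{equation}
E_k=\frac{k(k+q)}q,\qquad d_k=\frac{2k+q}{k+q}\binom{k+q}k,\qquad
\sum_{k\ge0}d_kw^k=\frac{1-w^2}{(1-w)^{q+2}} .
\end{equation}
The twist acts on the $k^{\rm th}$ eigenspace as $(-1)^k$.

\head{Proposition IV.2.} {\it The rotors satisfy \eqref{opt}. Moreover $D(0)\le\pi^2(q+2)/(4\sqrt q)$.}

\head{Proof.} We first bound $\fz_g$ from above. Let $\xi_1,\xi_2,\ldots$ be independent exponential random variables of mean one, and let $\Theta_J=\sum_{k=1}^J\xi_k/E_k$. Partial fractions, together with $E_j-E_k=(j-k)(j+k+q)/q$, give
\begin{align*}
{\rm Prob}(\Theta_J\le\beta)&=1-\sum_{k=1}^Je^{-\beta E_k}\prod_{1\le j\le J,\ j\ne k}\frac{E_j}{E_j-E_k}\\
&=\sum_{k=0}^J(-1)^kd_k\,e^{-\beta E_k}\,\frac{J!\,(J+q)!}{(J-k)!\,(J+k+q)!} .
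\end{align*}
The last fraction lies in $(0,1]$ and tends to $1$ as $J\to\infty$. So $\fz_g(\beta)={\rm Prob}(\Theta_\infty\le\beta)$. (Such representations are classical for diffusion hitting times \cite{K}.) Markov's inequality now gives, for $\mu>0$,
$$
\fz_g(\beta)\le e^{q\mu\beta}\prod_{k\ge1}\left(1+q\mu/E_k\right)^{-1}.
$$
Here $E_k/q=x(1+x)$ with $x=k/q$. Thus $q^{-1}\sum_k\log(1+q\mu/E_k)$ is a Riemann sum for $\Lambda(\mu)$, whose integrand is decreasing. We obtain
\begin{equation}\label{lower}
\liminf_{q\to\infty}\ -q^{-1}\log\fz_g(\beta)\ge F_*(\beta).
\end{equation}

Next we bound $F$ from above. For $E=\kappa(1+\kappa)$ with $\kappa>0$, define
$$
S_*(E)=(1+\kappa)\log(1+\kappa)-\kappa\log\kappa .
$$
We have $E_k\ge(1+2\kappa)k-q\kappa^2$. For $t=(1+2\kappa)^{-1}\log(1+1/\kappa)$, the generating function of $d_k$ then gives $\fz(t)\le e^{tq\kappa^2}(1+\kappa)^{q+2}$. Therefore
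\begin{equation}\label{Sq}
S(qE)\le q\kappa\log(1+1/\kappa)+(q+2)\log(1+\kappa)\le(q+2)S_*(E).
\end{equation}
Factoring $x(1+x)-E=(x-\kappa)(x+1+\kappa)$ and integrating each logarithm, we find
$$
S_*(E)=-\int_0^\infty\log\left|1-\frac{E}{x(1+x)}\right|dx .
$$
Hence \eqref{Pc} gives $\PP S_*=\Lambda$. Fubini's theorem applies here, because for fixed $\lambda$ the transform of $\big|\log|1-E/v|\big|$ is $O(\min\{v^{-1},v^{-1/2}\})$, which is integrable in $x$ when $v=x(1+x)$. From \eqref{Sq} we infer
\begin{equation}\label{upper}
(\PP S)(q\mu)\le(q+2)\Lambda(\mu),\qquad\hbox{and so}\qquad
F(\beta)\le(q+2)\,F_*\!\left(\frac{q\beta}{q+2}\right).
\end{equation}
Since $-\log\fz_g\le F$ by Theorem III.1, the bounds \eqref{lower} and \eqref{upper} prove \eqref{opt}.

Finally, $\sqrt\lambda\,b(\lambda)$ increases to $2D(0)/\pi$ as $\lambda\to\infty$. So by \eqref{PSb}, $(\PP S)(\lambda)/\sqrt\lambda\to4D(0)/\pi$. By \eqref{upper} this limit is at most $\pi(q+2)/\sqrt q$.

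\subsection{The Quartic Oscillator}

\head{Lemma IV.3.} {\it Fix $n$. As $\omega\to\infty$, the functions $\fz$ and $\fz_g$ of $H_{n,\omega}$ converge to those of the rotor, locally uniformly on $(0,\infty)$.}

\head{Proof.} Separate variables, with $r=|z|$. In angular momentum $k$ the operator $H_{n,\omega}$ consists of $d_k$ copies of the operator $h_k=B+E_kr_0^2/r^2$ on $L^2((0,\infty),dr)$, where
$$
B=-\frac14\frac{d^2}{dr^2}+\frac{q^2-1}{16r^2}+\frac{\omega^2}{r_0^2}(r^2-r_0^2)^2-\varepsilon_0\ \ge0,
$$
with a Dirichlet condition at $0$.

A cut-off Gaussian trial function $e^{-2\omega(r-r_0)^2}$ gives $\varepsilon_0\le\omega(1+o(1))$. So $\varepsilon_0\le7\omega/6$ for large $\omega$. On the other hand $B+\varepsilon_0\ge-\frac14\frac{d^2}{dr^2}+\omega^2(r-r_0)^2$. On the whole line the latter operator has eigenvalues $\omega(j+\frac12)$, $j\ge0$. By the minimax principle, the $j^{\rm th}$ eigenvalue of $B$ is at least $j\omega/3$. Also, as forms,
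\begin{equation}\label{conc}
(r-r_0)^2\le\omega^{-2}\left(B+7\omega/6\right).
\end{equation}
In particular $r^2\le B/2+C$ for large $\omega$, with $C$ independent of $\omega$. Since $E_kr_0^2/r^2+r^2\ge k$, we obtain $h_k\ge B/2+k-C$. Thus the $j^{\rm th}$ eigenvalue of $h_k$ is at least $j\omega/6+k-C$. By dominated convergence, it only remains to show that the lowest eigenvalue of $h_k$ tends to $E_k$.

By convexity $r_0^2/r^2\ge1-2(r-r_0)/r_0$. By \eqref{conc},
$$
2|r-r_0|\le\omega^{-1/2}+\omega^{1/2}(r-r_0)^2\le\omega^{-1/2}(3+B).
$$
So $h_k\ge E_k-o(1)$. Conversely, let $\phi$ be the normalized ground state of $B$. By \eqref{conc}, the measure $\phi^2dr$ converges weakly to the point mass at $r_0$. Let $\chi$ be smooth, equal to $0$ near $0$, and equal to $1$ for $r\ge r_0/2$. Then $\|\chi\phi\|\to1$, and
$$
\lra{\chi\phi,h_k\chi\phi}=\tfrac14\|\chi'\phi\|^2+E_kr_0^2\,\|\chi\phi/r\|^2\to E_k .
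$$

\head{Proof of Theorem IV.1.} By Lemma IV.3 and Proposition II.2.c, we can choose $\omega_n$ so large that $\log\fz_g$ and $F$ differ from their rotor values by at most $1$ for $\beta\in[1/n,n]$. Part (a) then follows from Proposition IV.2.

By the same two results, the inequality assumed in (b) passes to the rotors. Let $a\to0$, insert the bound on $D(0)$, divide by $q$, and let $q\to\infty$. This gives $\beta F_*(\beta)\le C\pi^4/16$. Now \eqref{hot} yields $C\ge4/\pi^2$.

\section{Feynman-Kac Measures and Limits}

\subsection{Comparison with the Untwisted Measure}

Let the triple be bosonic, and suppose that $U(g)f=f\circ T$, where $T$ is a measure-preserving Borel bijection of $X$. For a bounded function $f$ on $X$, write $f(t)=e^{-tH}fe^{tH}$ inside time-ordered traces. Part (a) below is the usual Markov construction, and it recovers the twisted paths of \cite{J}. Part (b) uses the main theorem.

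\head{Proposition V.1.} {\it Fix $\beta>0$.
\begin{itemize}
\item[{\rm a.}] There is a probability measure $d\mu_g$ on paths $x:\R\to X$ with $x(t+\beta)=Tx(t)$, such that for $0\le t_1<\cdots<t_r<\beta$,
$$
\frac{\Tr\left(U(g)^*f_1(t_1)\cdots f_r(t_r)\,e^{-\beta H}\right)}{\fz_g(\beta)}=\int f_1(x(t_1))\cdots f_r(x(t_r))\,d\mu_g .
$$
\item[{\rm b.}] If $A\ge0$ is a measurable function of the path on $[0,\beta/2]$, then
\begin{equation}\label{dom}
\int A\,d\mu_g\le\fz(\beta)\,e^{F(\beta)}\left(\int A^2\,d\mu_{\rm Id}\right)^{1/2}.
\end{equation}
\end{itemize}}

\head{Proof.} Let $k_t$ be the kernel of $e^{-tH}$. For $r\ge1$ and $0=t_0<t_1<\cdots<t_r<\beta$, put $W=\prod_{i=1}^rk_{t_i-t_{i-1}}(x_{i-1},x_i)$. The functions
$$
\fz_g(\beta)^{-1}\,W\,k_{\beta-t_r}(x_r,Tx_0)
$$
are probability densities on $X^{r+1}$ that represent the normalized traces in (a). They are consistent by the semigroup property. Kolmogorov's theorem gives a measure on $X^{[0,\beta)}$ with its product $\sigma$-algebra, and we extend each path by the twist relation.

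For (b), it suffices by approximation to take $A=A(x_0,\ldots,x_r)$ with $t_r=\beta/2$. Write $k=k_{\beta/2}$. Integrating $W$ over its intermediate variables gives $k(x_r,x_0)$, so we may restrict to the set where this is positive. The Schwarz inequality gives
\begin{align*}
\left(\int A\,W\,k(x_r,Tx_0)\right)^2&\le\int A^2\,W\,k(x_r,x_0)\ \int W\,\frac{k(x_r,Tx_0)^2}{k(x_r,x_0)}\\
&\le\fz(\beta)^2\int A^2\,d\mu_{\rm Id}.
\end{align*}
Divide by $\fz_g(\beta)^2$ and apply Theorem III.1.

\subsection{Twist Positivity Survives Limits}

\head{Corollary V.2.} {\it Let $\{H_j,U_j(g),\fh_j\}$ be bosonic triples. Suppose that $\fz_j(t)\to\Tr e^{-tH}$ for every $t>0$, where $H$ satisfies {\rm B-i}. If $F$ is the exponent of $H$, then}
$$
\liminf_{j\to\infty}\ \inf_g\ \fz_{j,g}(\beta)\ge e^{-F(\beta)}>0 .
$$

\head{Remark.} The Hilbert spaces and the groups may vary with $j$, and we assume no positivity property of $H$. The constants in \eqref{dom} also stay bounded. So bounds on the untwisted measures transfer to all twists, uniformly in $j$.

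\head{Proof.} Combine Theorem III.1 with Proposition II.2.c.

\section{Quantum Fields}

Let $\varphi$ be an $n$-component complex field of mass $m>0$ on a torus $\mathbb T^s$. Let $H_0$ be its free Hamiltonian, with frequencies $\mu(k)=(k^2+m^2)^{1/2}$. Represent Fock space as $L^2(X,\nu)$, where $\nu$ is the Gaussian law of the time-zero field. Translations, and orthogonal transformations of the $2n$ real components, preserve $\nu$ and commute with $H_0$. Let $G$ be any group of such transformations.

\subsection{Fields with and without a Cutoff}

We use the following theorem on hypercontractive semigroups \cite{SH}. Let $V$ be a real function on $X$ such that
\begin{equation}\label{Nelson}
V\in L^p\ \hbox{ for some $p>2$},\qquad e^{-tV}\in L^1\ \hbox{ for all $t>0$}.
\end{equation}
Then $H_0+V$ is essentially self-adjoint and bounded from below, its heat kernel preserves positivity, and a ground state is unique.

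\head{Proposition VI.1.} {\it Let $V$ be $G$-invariant and satisfy \eqref{Nelson}. Then $H_0+V$, less its ground state energy, defines a bosonic triple. Hence Theorem III.1 and Proposition V.1 apply to it.}

\head{Remark.} The cut-off interactions of \cite[\S VI]{J} satisfy \eqref{Nelson}. For $s=1$, so does $V=\int{:}P(\varphi(x)){:}\,dx$ with no cutoff, whenever the leading homogeneous part of the real polynomial $P$ is strictly positive away from the origin. This is Nelson's estimate, see \cite{SH}; the condition on $P$ supplies the usual logarithmic lower bound on the cut-off Wick polynomial for any number of components.

\head{Proof.} Only the trace condition remains to be checked. The quoted theorem applies also to $2V$, so $H_0+V\ge\frac12H_0-C$. Since $e^{-tH_0}$ is trace class, so is $e^{-t(H_0+V)}$, by the minimax principle.

\head{Remark.} Theorem III.1 also applies when renormalization takes one out of Fock space. For the real $\varphi^4$ field on $\mathbb T^2$, Barashkov and Gunaratnam construct a probability measure $\nu^0$, singular with respect to the Gaussian measure, and a Hamiltonian on $L^2(\nu^0)$. Its heat kernel is a nonnegative cylinder amplitude, and its lowest eigenvalue is simple \cite[Theorem 1.5]{BG}. The trace condition comes from their gluing of two cylinders into a torus, whose amplitude is finite \cite[Theorem 1.2 and Corollary 1.3]{BG}. With these inputs, \eqref{main} holds for the $\varphi^4_3$ model and each of its positivity-preserving symmetries.

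\subsection{Convex Interactions}

For convex interactions we obtain an explicit bound. Let $\varphi_\chi$ be the field whose Fourier modes are multiplied by a finitely supported function $\chi(k)$. The mean energy of the free field is
$$
\E_0(t)=2n\sum_k\frac{\mu(k)}{e^{t\mu(k)}-1}.
$$

\head{Proposition VI.2.} {\it Let $P$ be a convex polynomial on $\C^n=\R^{2n}$ that is bounded from below, and suppose that $V=\int_{\mathbb T^s}P(\varphi_\chi(x))\,dx$ is $G$-invariant. Then $H_0+V$, less its ground state energy, satisfies}
\begin{equation}
\fz_g(\beta)\ge\exp\left(-\frac{32\,\E_0(\beta/2)}{\pi^2m^2\beta}\right).
\end{equation}

\head{Remark.} This holds in every dimension, uniformly in the twist, the coupling, and the cutoff. When all periods are large, the exponent is proportional to the volume. That is the correct order, since the free field twisted by $\varphi\to-\varphi$ has $\fz_g=\prod_k(1+e^{-\beta\mu(k)})^{-2n}$.

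\head{Proof.} We claim that $\fz(t)\le\Tr e^{-tH_0}$. The modes outside the support of $\chi$ are free and factor out. The others have real coordinates $x\in\R^N$, in which the Hamiltonian is $-\frac14\nabla^2+\sum_i\mu_i^2x_i^2+V(x)$ up to a constant, with $V$ convex. Let $\Omega$ and $\Omega_0$ be the ground states with and without $V$.

The ratio $\Omega/\Omega_0$ is log-concave, by the argument of Brascamp and Lieb \cite{BrL}. Namely, Pr\'ekopa's theorem shows that the Mehler semigroup $\Omega_0^{-1}e^{-tH_0}\Omega_0$ preserves log-concavity, and so does multiplication by $e^{-tV}$. One applies the Trotter formula to the function $1$, normalizes, and lets $t\to\infty$.

Caffarelli's theorem \cite{C} states that a probability measure with a log-concave density relative to a Gaussian is the image of that Gaussian under a $1$-Lipschitz map. Let $\Psi$ be such a map from $\Omega_0^2\,dx$ to $\Omega^2dx$. Then $f\mapsto f\circ\Psi$ is an isometry of $L^2(\Omega^2dx)$ into $L^2(\Omega_0^2\,dx)$, and it does not increase the ground state form $\frac14\int|\nabla f|^2$. As in \cite{Mi}, the minimax principle shows that each excitation energy is at least the corresponding free one. This proves the claim.

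By Proposition II.2.a, the exponent $F$ is therefore at most that of the free field. For $t\ge\beta/2$ we have $\E_0(t)\le e^{-m(t-\beta/2)}\E_0(\beta/2)$, so the free field has $D(\beta/2)^2\le4\E_0(\beta/2)/m^2$. Proposition II.2.b with $a=\beta/2$, and Theorem III.1, complete the proof.

\end{document}
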